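\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\rdia}[1]{\langle #1\rangle^{=}}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\logic}[1]{\ensuremath{\mathsf{#1}_{hom}}}
\newcommand{\expspace}{\textsc{ExpSpace}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\rgt}{\mathrm{right}}
\newcommand{\oA}{\overline{A}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oE}{\overline{E}}

\begin{document}

\title[A short proof for the logic of prefixes, sub-intervals, and neighborhood]
{Counting suffix states shows that the logic of prefixes, sub-intervals, and temporal neighborhood is EXPSPACE-complete}
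\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Interval temporal logic, homogeneity, finite automata, satisfiability, complexity}

\begin{abstract}
Emptiness of star-free expressions with complement has no elementary algorithm.
Interval temporal logics under the homogeneity assumption are close relatives of these expressions, and their direct translation into automata seems to incur the same tower of subset constructions.
Bozzelli, Montanari, Peron, and Sala proved, by contracting two-dimensional models, that satisfiability is nevertheless \expspace-complete for the logic \logic{BDA} of the relations \emph{Begins}, \emph{During}, and \emph{Meets}.

In this paper, we give a short proof of their theorem.
We show that the direct translation already works in exponential space.
The sets that a subset construction reaches on the suffixes of a single word form a chain, so each modality at most doubles the number of states reached on those suffixes.
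The proof also covers the suffix modality, and it lowers the bound on the length of models from $2^{2^{O(n^2)}}$ to $2^{2^{O(n)}}$.
An appendix extends it to all of Halpern and Shoham's logic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Interval temporal logics evaluate formulas on stretches of time instead of single instants.
The best known is Halpern and Shoham's $\mathsf{HS}$, which has a modality for each way in which two intervals can be positioned, and which is undecidable \cite{HS91}.
Two remedies are commonly combined.
\begin{itemize}
\item \emph{Fewer modalities.} One keeps only some of them, such as $\dia B$ (prefixes), $\dia E$ (suffixes), $\dia D$ (sub-intervals), and $\dia A$ (intervals adjacent to the right), and names the fragment by its letters.
\item \emph{Fewer models.} One assumes \emph{homogeneity}: a proposition letter is true on an interval exactly when it is true at each of its points. A finite model is then just a word. The subscript $hom$ records this assumption.
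\end{itemize}

On words, $\dia B$ and $\dia E$ turn a language $L$ into $L\Sigma^+$ and $\Sigma^+L$.
Formulas thus resemble star-free expressions with complement, whose emptiness problem is non-elementary \cite{Sto74}.
The first decision procedure for \logic{HS} was non-elementary too \cite{MMM16}, and the descriptors on which it is based admit no elementary bound \cite{BMP19}.

Better bounds were found one fragment at a time.
Satisfiability is \textsc{PSpace}-complete for \logic{BD} \cite{BMPS21b} and \expspace-hard for \logic{BE} \cite{BMM19}.
Bozzelli, Montanari, Peron, and Sala proved that it is \expspace-complete for \logic{BDA} \cite{BMPS21a,BMPS24}.
Their upper bound represents a model as a labelled triangle.
It classifies and orders the columns, shows that a column covered by enough similar ones can be ignored, and contracts the triangle between two matching rows.
The argument is developed for \logic{BD} and then adapted to $\dia A$.
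Della Monica, Montanari, Puppis, and Sala later placed \logic{BE} in \expspace\ \cite{DMPS23}.
They rewrite each formula into an equi-satisfiable one of modal depth at most four, and then analyse such shallow formulas.
Together with the easy Lemma~\ref{lem:elim} below, their theorem gives a second proof for \logic{BDA}.

In this paper, we show that neither contraction nor a bounded-depth normal form is needed.
We build the obvious deterministic automaton, with a product for $\vee$, an extra bit for $\dia B$, and a subset construction for $\dia E$.
Then we count the states reached on the \emph{suffixes of one word}.
Since $m$ elements admit no chain of more than $m+1$ subsets, a subset construction increases this count by at most one (Lemma~\ref{lem:count}).
So every reachable state has exponential size, and an accepting run can be guessed in exponential space.
The only results that we import are Savitch's theorem and the hardness of corridor tiling.

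The ingredients have precedents.
The automata constructions are classical, and replacing subformulas by fresh letters goes back to Scott \cite{Sco62}.
Etessami, Vardi, and Wilke used monotonicity to bound the number of unary temporal logic types that occur in one word \cite{EVW02}.
A chain of sets is one step of the argument in \cite{BMPS24}, and \cite{DMPS23} also rests on the limited variety of overlapping intervals.
Our contribution is to apply the count to the states of the automaton itself, where a structural induction of a few lines suffices.
For the lower bound, we only streamline the counter encoding of \cite{BMPS21a,BMPS24}.

Section~\ref{sec:logic} presents the logic and removes $\dia D$ and $\dia A$.
Section~\ref{sec:states} defines and counts the states.
Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and the lower bound, and Section~\ref{sec:concl} discusses consequences.
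Appendix~\ref{app:hs}, on which the main proof does not depend, treats full \logic{HS}.

\section{The logic \logic{BDA} and its reduction to prefixes and suffixes}\label{sec:logic}

In this section, we state the theorem and reduce its upper bound to formulas with two modalities.

Formulas of \logic{BDA} are given by the grammar
\[
\varphi ::= p \mid \neg\varphi \mid \varphi\vee\varphi \mid \dia B\varphi \mid \dia D\varphi \mid \dia A\varphi ,
\]
where $p$ is a proposition letter.
We also use $\dia E$.
The size $|\varphi|$ is the number of nodes of the parse tree of $\varphi$.

Let $\Sigma$ be the powerset of the finite set of proposition letters in use.
A homogeneous model over the order $0<\dots<N$ is determined by the labels of its points, so we identify it with a word $w=a_0\dots a_N\in\Sigma^+$.
Boolean connectives have their usual meaning, and on an interval $[x,y]$, with $0\le x\le y\le N$:
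\begin{itemize}
\item $p$ holds iff $p\in a_z$ for all $z$ with $x\le z\le y$;
\item $\dia B\psi$ holds iff $\psi$ holds on some $[x,z]$ with $x\le z<y$;
\item $\dia E\psi$ holds iff $\psi$ holds on some $[z,y]$ with $x<z\le y$;
\item $\dia D\psi$ holds iff $\psi$ holds on some $[x',y']$ with $x<x'\le y'<y$;
\item $\dia A\psi$ holds iff $\psi$ holds on some $[y,z]$ with $y\le z\le N$.
\end{itemize}
We abbreviate $[X]\psi=\neg\dia X\neg\psi$, $\rdia X\psi=\psi\vee\dia X\psi$, and $[X]^{=}\psi=\neg\rdia X\neg\psi$.
The formula $\pi=[B]\bot$ holds exactly on the intervals $[x,x]$.
We write $w\models\varphi$ if $\varphi$ holds on $[0,N]$, and call $\varphi$ \emph{satisfiable} if $w\models\varphi$ for some $w$.\footnote{One may ask instead that $\varphi$ hold on some interval. Our upper bound covers this variant, by testing $\rdia B\rdia E\varphi$, and so does our lower bound.}

\begin{thm}[\cite{BMPS24}]\label{thm:main}
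Satisfiability of \logic{BDA} formulas over finite linear orders is \expspace-complete.
It is \expspace-hard already for \logic{AB}.
\end{thm}

The truth of $\dia A\psi$ depends only on the right endpoint of an interval, so a proposition letter can record it.

\begin{lem}\label{lem:elim}
From a formula $\varphi$ with modalities among $\dia A,\dia B,\dia D,\dia E$, one can compute in polynomial time a \logic{BE} formula $\varphi'$ of size $O(|\varphi|)$ such that $\varphi$ and $\varphi'$ have models of the same lengths.
\end{lem}

\begin{proof}
First replace each $\dia D$ by the equivalent $\dia B\dia E$.
Then take a fresh letter $r_\psi$ for each subformula $\dia A\psi$.
By homogeneity, $\rdia B r_\psi$ holds on $[x,y]$ iff $r_\psi\in a_x$, and $\rdia E r_\psi$ holds iff $r_\psi\in a_y$.
For a subformula $\theta$, obtain $\theta^*$ by replacing each outermost $\dia A\psi$ in $\theta$ by $\rdia E r_\psi$.
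Put
\[
\varphi'=\varphi^*\wedge\bigwedge_{\dia A\psi}[E]^{=}\bigl(\rdia B r_\psi\leftrightarrow\rdia B\psi^*\bigr).
\]
The formulas $\varphi^*$ and $\psi^*$ come from disjoint parts of the parse tree, and each is copied a bounded number of times.
Hence $|\varphi'|=O(|\varphi|)$.

The conjunct for $\dia A\psi$ inspects all intervals $[y,N]$, and it says that
\[
\text{for every $y$:}\qquad r_\psi\in a_y \iff \psi^*\text{ holds on some }[y,z]. \tag{$\dagger$}
\]
If a word satisfies $(\dagger)$ for all $\dia A\psi$, then, by induction on $\theta$, the formulas $\theta$ and $\theta^*$ hold on the same intervals.
So every model of $\varphi'$ is a model of $\varphi$.
Conversely, given a model of $\varphi$, use $(\dagger)$ to define where each $r_\psi$ holds, treating inner subformulas first.
This gives a model of $\varphi'$.
\end{proof}

\section{The states of a word and of its suffixes}\label{sec:states}

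In this section, all formulas are in \logic{BE}, and all words, prefixes, and suffixes are non-empty.
The truth of such a formula on $[x,y]$ depends only on the word $a_x\dots a_y$.
Thus $u\models\dia B\psi$ iff some proper prefix of $u$ satisfies $\psi$, and $u\models\dia E\psi$ iff some proper suffix does.
We write $\tv{C}\in\{0,1\}$ for the truth value of a condition $C$.

\begin{defi}\label{def:state}
The \emph{state} $s_\theta(u)$ of a word $u$ for a formula $\theta$ is defined by induction on $\theta$:
\begin{align*}
s_p(u)&=\tv{u\models p}, &
s_{\dia B\psi}(u)&=\bigl(s_\psi(u),\tv{u\models\dia B\psi}\bigr),\\
s_{\neg\psi}(u)&=s_\psi(u), &
s_{\dia E\psi}(u)&=\{s_\psi(v): v\text{ is a proper suffix of }u\},\\
s_{\psi\vee\chi}(u)&=\bigl(s_\psi(u),s_\chi(u)\bigr).
\end{align*}
\end{defi}

A state is thus built from bits by forming pairs and sets.
We write it out in full as a string, with each set sorted and free of repetitions.

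\subsection{Updating a state}

We first check that these are the states of a deterministic automaton for $\theta$.

\begin{lem}\label{lem:update}
There are functions $\init_\theta$, $\nxt_\theta$, and $\acc_\theta$ such that, for all $u\in\Sigma^+$ and $a\in\Sigma$,
\[
s_\theta(a)=\init_\theta(a),\qquad s_\theta(ua)=\nxt_\theta(s_\theta(u),a),\qquad \tv{u\models\theta}=\acc_\theta(s_\theta(u)).
\]
They are computable in time polynomial in $|\theta|$ and the length of their arguments.
\end{lem}

\begin{proof}
Define them recursively by the following table.
{\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\theta & q & \init_\theta(a) & \nxt_\theta(q,a) & \acc_\theta(q)\\ \hline
p & b & \tv{p\in a} & b\wedge\tv{p\in a} & b\\
\neg\psi & s & \init_\psi(a) & \nxt_\psi(s,a) & \neg\acc_\psi(s)\\
\psi\vee\chi & (s,t) & (\init_\psi(a),\init_\chi(a)) & (\nxt_\psi(s,a),\nxt_\chi(t,a)) & \acc_\psi(s)\vee\acc_\chi(t)\\
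\dia B\psi & (s,b) & (\init_\psi(a),0) & (\nxt_\psi(s,a),\,b\vee\acc_\psi(s)) & b\\
\dia E\psi & S & \emptyset & \{\nxt_\psi(s,a):s\in S\}\cup\{\init_\psi(a)\} & \bigvee_{s\in S}\acc_\psi(s)
\end{array}
\]}%
The three identities follow by induction on $\theta$.
The first row is homogeneity, and the next two are immediate.
The fourth row is correct because the proper prefixes of $ua$ are $u$ and the proper prefixes of $u$.
The fifth is correct because the proper suffixes of $ua$ are $a$ and the words $va$, for $v$ a proper suffix of $u$.

Computing $\init$ takes one traversal of the formula, and computing $\acc$ one traversal of the state.
Computing $\nxt$ takes one traversal of the state, with at most one call to $\init$ or $\acc$ at each node, after which the sets are sorted from the inside out.
\end{proof}

\subsection{Counting the states of suffixes}

The next lemma is the heart of the proof.
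For a word $w$, let
\[
S_\theta(w)=\{s_\theta(v): v\text{ is a suffix of }w,\text{ possibly $w$ itself}\}.
\]

\begin{lem}\label{lem:count}
For every formula $\theta$ and every word $w$, we have $|S_\theta(w)|\le 2^{|\theta|}$.
\end{lem}

\begin{proof}
We use induction on $\theta$.
Directly from Definition~\ref{def:state},
\begin{align*}
|S_p(w)|&\le 2, & |S_{\psi\vee\chi}(w)|&\le|S_\psi(w)|\cdot|S_\chi(w)|,\\
|S_{\neg\psi}(w)|&=|S_\psi(w)|, & |S_{\dia B\psi}(w)|&\le 2\,|S_\psi(w)|.
\end{align*}
It remains to consider $\dia E\psi$.
Of any two suffixes of $w$, one, say $v$, is a suffix of the other, $v'$, and then
$s_{\dia E\psi}(v)\subseteq s_{\dia E\psi}(v')\subseteq S_\psi(w)$.
So $S_{\dia E\psi}(w)$ is a chain of subsets of $S_\psi(w)$.
Distinct members of a chain have distinct cardinalities, and hence
\[
|S_{\dia E\psi}(w)|\le|S_\psi(w)|+1\le 2^{|\psi|+1}. \qedhere
\]
\end{proof}

\begin{exa}
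Write $1$ for $\{p\}$ and $0$ for $\emptyset$.
The suffixes of $w=00101$ have the following states.
\[
\begin{array}{r|c|l}
v & s_{\dia Bp}(v) & s_{\dia E\dia Bp}(v)\\ \hline
1 & (1,0) & \emptyset\\
01 & (0,0) & \{(1,0)\}\\
101 & (0,1) & \{(1,0),(0,0)\}\\
0101 & (0,0) & \{(1,0),(0,0),(0,1)\}\\
00101 & (0,0) & \{(1,0),(0,0),(0,1)\}
\end{array}
\]
The last column only grows.
A further $\dia E$ would therefore collect at most four of the eight subsets of $S_{\dia Bp}(w)$.
\end{exa}

\begin{cor}\label{cor:size}
If $|\theta|=n$, then every state $s_\theta(u)$ has length $2^{O(n^2)}$, whatever the length of $u$.
\end{cor}

\begin{proof}
View the state as a tree whose inner nodes are pairs and sets.
Its height is at most $n$.
Each set in it has the form $s_{\dia E\psi}(v)\subseteq S_\psi(v)$ for a subformula $\psi$ and a word $v$, and so has at most $2^n$ elements by Lemma~\ref{lem:count}.
The tree therefore has at most $(n+1)(2^n)^n$ nodes.
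\end{proof}

\section{Satisfiability of \logic{BDA} formulas is in \expspace}\label{sec:upper}

In this section, we search the automaton on the fly to obtain the upper bound of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:upper}
Satisfiability over finite linear orders is in \expspace\ for homogeneous formulas with modalities among $\dia A,\dia B,\dia D,\dia E$.
\end{thm}

\begin{proof}
Given $\varphi$ of size $n$, compute the formula $\theta=\varphi'$ of Lemma~\ref{lem:elim}, and run the following nondeterministic procedure.
\begin{enumerate}
\item Guess $a\in\Sigma$ and set $q:=\init_\theta(a)$.
\item While $\acc_\theta(q)=0$, guess $a\in\Sigma$ and set $q:=\nxt_\theta(q,a)$.
\item Accept.
\end{enumerate}
By Lemma~\ref{lem:update}, $q$ is always the state of the word guessed so far.
So some run accepts iff $\theta$, and hence $\varphi$, is satisfiable.
The word itself is not stored.
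By Corollary~\ref{cor:size} and Lemma~\ref{lem:update}, every run uses space $2^{O(n^2)}$.
Savitch's theorem \cite{Sav70}, by which nondeterministic space $f$ is contained in deterministic space $O(f^2)$, completes the proof.
\end{proof}

The procedure needs no small model theorem, but one follows.
It sharpens the bound $2^{2^{O(n^2)}}$ of \cite{BMPS24}.

\begin{cor}\label{cor:small}
Every satisfiable formula of size $n$ as in Theorem~\ref{thm:upper} has a model of length $2^{2^{O(n)}}$.
\end{cor}

\begin{proof}
Let $\theta=\varphi'$ and $m=|\theta|=O(n)$.
The prefixes of a shortest model of $\theta$ have distinct states, since otherwise Lemma~\ref{lem:update} would let us delete a factor.
So it suffices to count states.
To describe $s_\theta(u)$, list the at most $2^m$ elements of $S_\psi(u)$ for each subformula $\psi$ of $\theta$, and mark $s_\theta(u)$ in its list.
Each element is made of bits and of elements of the lists for the immediate subformulas.
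It can be specified with $O(2^m)$ bits, using indices, or a characteristic vector in the case of a set.
The whole description has $O(m4^m)$ bits.
\end{proof}

\section{\expspace-hardness of \logic{AB}}\label{sec:lower}

In this section, we complete the proof of Theorem~\ref{thm:main} by a reduction from \emph{exponential corridor tiling}.

An instance consists of a finite set $T$ of tiles, relations $H,V\subseteq T\times T$, tiles $t_0,t_f\in T$, and a number $n\ge1$ in unary.
A solution fills some positive number of rows of width $2^n$.
Listed row after row, it is a sequence of tiles $\tau_0\dots\tau_N$ such that:
\begin{enumerate}
\item[(i)] $2^n$ divides $N+1$, $\tau_0=t_0$, and $\tau_N=t_f$;
\item[(ii)] $(\tau_x,\tau_{x+1})\in H$ whenever $x<N$ and $2^n$ does not divide $x+1$;
\item[(iii)] $(\tau_x,\tau_{x+2^n})\in V$ whenever $x+2^n\le N$.
\end{enumerate}
Deciding whether a solution exists is a standard \expspace-complete problem; see \cite{vEB97}, and \cite{BMM19} for its use in this form.

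We use the tiles as proposition letters, along with letters $b_0,\dots,b_{n-1}$ that give each point a column number in binary ($b_0$ is the least significant bit).
Let $\mathit{zero}=\bigwedge_i\neg b_i$ and $\mathit{max}=\bigwedge_i b_i$, and let $\mathit{one}$ be a Boolean formula saying that exactly one tile holds.
For a Boolean formula $\alpha$ and any formula $\psi$, put
\[
\lft(\alpha)=\dia B(\pi\wedge\alpha),\qquad \rgt(\alpha)=\dia A(\pi\wedge\alpha),\qquad [G]\psi=[B][A](\pi\vee\psi).
\]
Call $[x,y]$ \emph{strict} if $x<y$.
On a strict interval, $\lft(\alpha)$ and $\rgt(\alpha)$ say that $\alpha$ is true at $x$ and at $y$, respectively, and $[B]\pi$ says that $y=x+1$.
Moreover, $w\models[G]\psi$ iff $\psi$ holds on all strict intervals of $w$.
Finally, for $X\in\{H,V\}$, let
\[
\mathit{fit}_X=\bigvee_{(t,t')\in X}\bigl(\lft(t)\wedge\rgt(t')\bigr),
\qquad
\mathit{eq}=\bigwedge_{i<n}\bigl(\lft(b_i)\leftrightarrow\rgt(b_i)\bigr).
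\]
The formula $\varphi$ is the conjunction of the following five, where $\oplus$ is exclusive or:
\begin{align*}
\psi_{ends}&=\lft(\mathit{zero}\wedge t_0)\wedge\rgt(\mathit{max}\wedge t_f)\wedge[A]\pi,\\
\psi_{tile}&=[G]\bigl(\lft(\mathit{one})\wedge\rgt(\mathit{one})\bigr),\\
\psi_{count}&=[G]\Bigl([B]\pi\rightarrow\textstyle\bigwedge_{i<n}\bigl(\rgt(b_i)\leftrightarrow\lft(b_i\oplus\bigwedge_{j<i}b_j)\bigr)\Bigr),\\
\psi_H&=[G]\bigl([B]\pi\wedge\neg\lft(\mathit{max})\rightarrow\mathit{fit}_H\bigr),\\
\psi_V&=[G]\bigl(\mathit{eq}\wedge[B](\pi\vee\neg\mathit{eq})\rightarrow\mathit{fit}_V\bigr).
\end{align*}

\begin{thm}\label{thm:lower}
Satisfiability of \logic{AB} formulas over finite linear orders is \expspace-hard.
\end{thm}

\begin{proof}
The formula $\varphi$ uses only $\dia A$ and $\dia B$, and it is computable in logarithmic space.

Suppose that $a_0\dots a_N\models\varphi$.
By $\psi_{ends}$ we have $N\ge1$, so by $\psi_{tile}$ each point $x$ carries exactly one tile $\tau_x$.
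The formula $\psi_{count}$ says that the column number increases by one modulo $2^n$ from each point to the next.
With $\psi_{ends}$, this shows that $x$ has number $x\bmod 2^n$ and that (i) holds.
Then $\psi_H$ says (ii).
On a strict interval $[x,y]$, the formula $\mathit{eq}$ holds iff $2^n$ divides $y-x$.
The premise of $\psi_V$ adds that no proper strict prefix has this property, so it holds iff $y-x=2^n$.
Hence $\psi_V$ says (iii).

Conversely, given a solution, label each $x$ with $\tau_x$ and the bits of $x\bmod 2^n$.
By the same reading of the five conjuncts, this word satisfies $\varphi$.

The reduction also works if $\varphi$ may hold on an arbitrary interval $[x,y]$.
Indeed, $[A]\pi$ forces $y=N$, and neither modality looks to the left of $x$, so that $a_x\dots a_N\models\varphi$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

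\section{Conclusions}\label{sec:concl}

We derived the \expspace\ upper bound for \logic{BDA} from a single count: on the suffixes of any word, the direct automaton for a \logic{BE} formula $\theta$ reaches at most $2^{|\theta|}$ states.
The same proof gives the upper bound of \cite{DMPS23} for \logic{BE}, and it shows that \logic{BEA} is \expspace-complete, as asked in \cite{BMPS24}.

The count also shows where these logics part from star-free expressions.
For a general concatenation $KL$, the subset construction keeps only the suffixes preceded by a word of $K$.
This selection depends on the starting point, and the sets need not form a chain.
For $K=\Sigma^+$ they always do.

We have only considered satisfiability over finite orders.
It remains to be seen whether the count helps with infinite words, or with model checking over Kripke structures when the inverse modalities range over branching paths.

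\appendix

\section{Adding the remaining modalities: the logic \logic{HS}}\label{app:hs}

In this appendix, we apply the same count to full \logic{HS}, whose complexity is left open in \cite{BMPS24}.
On $[x,y]$, the formulas $\dia\oB\psi$, $\dia\oE\psi$, and $\dia\oA\psi$ say, respectively, that $\psi$ holds on some $[x,z]$ with $z>y$, on some $[z,y]$ with $z<x$, and on some $[z,x]$ with $z\le x$.
The other modalities of $\mathsf{HS}$ are abbreviations:
\begin{gather*}
\dia L\psi=\dia A(\neg\pi\wedge\dia A\psi),\qquad
\dia{\overline L}\psi=\dia\oA(\neg\pi\wedge\dia\oA\psi),\qquad
\dia{\overline D}\psi=\dia\oB\dia\oE\psi,\\
\dia O\psi=\dia E(\neg\pi\wedge\dia\oB\psi),\qquad
\dia{\overline O}\psi=\dia B(\neg\pi\wedge\dia\oE\psi).
\end{gather*}

\begin{thm}
Satisfiability of \logic{HS} formulas over finite linear orders is \expspace-complete.
\end{thm}

\begin{proof}
Hardness is Theorem~\ref{thm:lower}.
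The proof of Lemma~\ref{lem:elim} removes $\dia D$ and $\dia A$ in the presence of any other modalities, and its mirror image removes $\dia\oA$.
So let $\varphi$, of size $n$, use only $\dia B,\dia E,\dia\oB,\dia\oE$.

\smallskip\noindent\emph{The automata.}
An \emph{annotated letter} $a$ is an element of $\Sigma$ together with a set $K_\theta(a)$ of states for $\psi$, for each subformula $\theta$ of the form $\dia\oB\psi$ or $\dia\oE\psi$.
The automata now read annotated letters.
Writing $\mathrm{tag}_a(t)=(t,\tv{t\in K_\theta(a)})$, we add two rows to the table of Lemma~\ref{lem:update}:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\theta & q & \init_\theta(a) & \nxt_\theta(q,a) & \acc_\theta(q)\\ \hline
\dia\oB\psi & (s,b) & \mathrm{tag}_a(\init_\psi(a)) & \mathrm{tag}_a(\nxt_\psi(s,a)) & b\\
\dia\oE\psi & S & K_\theta(a) & \{\nxt_\psi(s,a):s\in S\} & \bigvee_{s\in S}\acc_\psi(s)
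\end{array}
\]
For an annotated word $a_0\dots a_N$, let $s_\theta(x,y)$ be the state reached on $a_x\dots a_y$, and let $S_\theta(y)=\{s_\theta(x,y):x\le y\}$.
Call the word \emph{consistent} if the following conditions hold for all $y<N$.
\begin{enumerate}
\item For each $\theta=\dia\oE\psi$, we have $K_\theta(a_0)=\emptyset$ and $K_\theta(a_{y+1})=\{\nxt_\psi(s,a_{y+1}):s\in S_\psi(y)\}$.
\item For each $\theta=\dia\oB\psi$, we have $K_\theta(a_N)=\emptyset$, and $K_\theta(a_y)$ consists of those $s\in S_\psi(y)$ for which $t=\nxt_\psi(s,a_{y+1})$ satisfies $\acc_\psi(t)=1$ or $t\in K_\theta(a_{y+1})$.
\end{enumerate}
The automaton for $\psi$ reads only the annotations for subformulas of $\psi$.
So (1) and (2) can be used as definitions, with inner subformulas first and, in (2), with $y$ decreasing.
Hence every word has a consistent annotation.

\smallskip\noindent\emph{The count.}
We claim that, in a consistent word, $\acc_\theta(s_\theta(x,y))$ is the truth value of $\theta$ on $[x,y]$, and $|S_\theta(y)|\le2^{|\theta|}$.
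We use induction on $\theta$.
The five old cases are as in Lemmas~\ref{lem:update} and~\ref{lem:count}.

If $\theta=\dia\oE\psi$, then (1) gives $K_\theta(a_x)=\{s_\psi(z,x):z<x\}$, and so $s_\theta(x,y)=\{s_\psi(z,y):z<x\}$.
This yields the truth value.
For fixed $y$ these sets form a chain of subsets of $S_\psi(y)$, so $|S_\theta(y)|\le|S_\psi(y)|+1$.

If $\theta=\dia\oB\psi$, then (2) and downward induction on $y$ show that $s_\psi(x,y)\in K_\theta(a_y)$ iff $\psi$ holds on some $[x,z]$ with $z>y$.
This yields the truth value, and clearly $|S_\theta(y)|\le2|S_\psi(y)|$.

\smallskip\noindent\emph{The procedure.}
In a consistent word, each annotation of $a_y$, and each set nested in a state $s_\theta(x,y)$, is a subset of some $S_\psi(y)$.
As in Corollary~\ref{cor:size}, the states, the annotated letters, and the sets $S_\theta(y)$ all have length at most $2^{cn^2}$, for a constant $c$.

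Guess an annotated word letter by letter.
Store only the current letter $a_y$, the state $s_\varphi(0,y)$, and the sets $S_\theta(y)$ for all subformulas $\theta$.
These sets are maintained by
\[
S_\theta(0)=\{\init_\theta(a_0)\},\qquad
S_\theta(y+1)=\{\nxt_\theta(s,a_{y+1}):s\in S_\theta(y)\}\cup\{\init_\theta(a_{y+1})\}.
\]
Reject if a stored object exceeds the length bound.
The stored data suffice to check (1) and (2) at the first letter, at each step, and at the letter guessed to be last.
Accept there if all checks have succeeded and $\acc_\varphi(s_\varphi(0,N))=1$.
By the claim, some run accepts iff $\varphi$ is satisfiable.
The space used is $2^{O(n^2)}$, and Savitch's theorem applies as before.
\end{proof}

\end{document}
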